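# The chain rule for the divergence in the plane, without incompressibility or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a planar vector field and $u$ a bounded function such that $\operatorname{div}B$ and $\operatorname{div}(uB)$ are measures. Bianchini and Gusev computed $\operatorname{div}(\beta(u)B)$ when $B$ is bounded and steady nearly incompressible. We prove their formula with no structural assumption on $B$. It holds for every $B\in L^2_{\rm loc}$, and under a weaker integrability condition which is optimal in the Lorentz and Orlicz scales. We also prove a version for systems. As an application, we characterize the autonomous nearly incompressible planar fields for which renormalization and uniqueness hold.

## 1. Introduction

### The problem and known results

Let $B$ be a vector field on an open set $\Omega\subset\mathbb R^d$ and let $u\in L^\infty(\Omega)$. Suppose that
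$$\lambda=\operatorname{div}B,\qquad \mu=\operatorname{div}(uB)$$
are locally finite measures. The chain rule problem of Ambrosio, De Lellis and Malý [ADM] asks for a description of $\operatorname{div}(\beta(u)B)$ for $\beta\in C^1(\mathbb R)$.

For $u^+\ne u^-$ put
$$f_0(u^+,u^-)=\frac{u^+\beta(u^-)-u^-\beta(u^+)}{u^+-u^-},\qquad f_1(u^+,u^-)=\frac{\beta(u^+)-\beta(u^-)}{u^+-u^-},$$
and put $f_0(u,u)=\beta(u)-u\beta'(u)$, $f_1(u,u)=\beta'(u)$. The formula in question is
$$\operatorname{div}(\beta(u)B)=f_0(u^+,u^-)\,\lambda+f_1(u^+,u^-)\,\mu. \tag{1}$$

The best results known to us are the following.

* Bianchini and Gusev [BG, Theorem 7.1] proved (1) for $d=2$. They assume that $\Omega$ is simply connected, that $B$ is bounded with bounded support, and that $\operatorname{div}(\rho B)=0$ for some bounded $\rho$ with $\rho\neq0$ a.e. The last assumption supplies a stream function. It fails, for example, whenever $B(x)=-x$ near the origin.
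* Gusev and Korobkov [GK] treated compactly supported $B\in L^2(\mathbb R^2)$ in the case $\lambda=\mu=0$. They showed that the chain rule can fail in $L^p$ for $p<2$.
* In arbitrary dimension the problem was studied under $BV$ regularity in [ADM] and by Bianchini and Bonicatto [BB]. Without regularity the chain rule fails for $d\ge3$, even for bounded divergence-free fields [CGSW].

For autonomous divergence-free planar fields, renormalization and uniqueness are equivalent to the weak Sard property of the stream function. This is due to Alberti, Bianchini and Crippa [ABC14] for bounded fields and to [GK] for $L^2$ fields; see [DG] for the relation with the chain rule. For fields that are not divergence-free, sufficient conditions are known. These include bounded divergence together with a condition on the local direction [CCR] or a Hamiltonian-type structure [ABC14], and near incompressibility together with $BV$ regularity [BG, BBG, BB].

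### New results

From now on $\Omega\subset\mathbb R^2$ is an arbitrary open set. A function $B\in L^1_{\rm loc}(\Omega)$, with values in any Euclidean space, *satisfies* (T) if
$$\liminf_{t\to\infty}\ t\int_{K\cap\{|B|>t\}}|B|\,dx=0\qquad\text{for every compact }K\subset\Omega. \tag{T}$$
Every $B\in L^2_{\rm loc}$ satisfies (T). If $B$ satisfies (T) and $|B'|\le C(1+|B|)$, then so does $B'$.

**Theorem 1.** *Let $B:\Omega\to\mathbb R^2$ satisfy* (T), *let $u\in L^\infty(\Omega)$, and suppose that $\lambda=\operatorname{div}B$ and $\mu=\operatorname{div}(uB)$ are locally finite measures. Then there are Borel functions $u^\pm$, with $|u^\pm|\le\|u\|_\infty$ and $u^+=u^-=u$ a.e. on $\{B\ne0\}$, such that* (1) *holds for every $\beta\in C^1(\mathbb R)$.*

Thus all the structural hypotheses of [BG, Theorem 7.1] can be dropped. To our knowledge the theorem is new already for bounded $B$. It also improves [GK] when $\lambda=\mu=0$, by the next statement.

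**Proposition 2 (sharpness).**

1. *The conclusion of Theorem 1 holds for $B$ in the Lorentz space $L^{2,q}_{\rm loc}$ if $q<\infty$. It can fail if $q=\infty$. The number $0$ in* (T) *cannot be replaced by any positive upper bound.*
2. *Let $\Psi:[0,\infty)\to[0,\infty)$ be such that $\Psi(t)/t$ is nondecreasing. The conclusion of Theorem 1 holds for all $B\in L^1_{\rm loc}$ with $\Psi(|B|)\in L^1_{\rm loc}$ if and only if $\int_1^\infty\Psi(t)t^{-3}dt=\infty$.*

For example, $|B|^2/\log(e+|B|)\in L^1_{\rm loc}$ suffices.

Theorem 1 is a special case of a Vol'pert formula for any finite number of parallel fields. Let $\mathcal F$ be the space of functions $F:\mathbb R^m\to\mathbb R$ that are $C^1$ away from $0$ and satisfy $F(ta)=tF(a)$ for all **real** $t$. They are Lipschitz. For a matrix $V=a\otimes\xi$ with $a\in\mathbb R^m$ and $\xi\in S^1$, set
$$F[V]=F(a)\xi .$$
This does not depend on the factorization. For $(a^+,a^-)\neq(0,0)$ set
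$$\overline{\nabla F}(a^+,a^-)=\int_0^1\nabla F(sa^++(1-s)a^-)\,ds .$$
The rows of a matrix field $V$ are denoted by $V_i$, and $\operatorname{Div}V=(\operatorname{div}V_i)_{i=1}^m$.

**Theorem 3.** *Let $\mathcal C\subset\mathbb R^m$ be a nonempty closed union of lines through $0$. Let $V=a\otimes\xi$ satisfy* (T), *where $a:\Omega\to\mathcal C$ and $\xi:\Omega\to S^1$ are Borel. Suppose that $\operatorname{Div}V$ is a locally finite measure, with polar decomposition $\operatorname{Div}V=\omega|\operatorname{Div}V|$. Then there are Borel maps $a^\pm:\Omega\to\mathcal C$ with*
$$|a^+|+|a^-|=1,\qquad a^+-a^-\in\mathbb R\omega,\qquad a^+=a^-=\frac{a}{2|a|}\ \text{ a.e. on }\{V\ne0\},$$
*such that for all $F\in\mathcal F$*
$$\operatorname{div}F[V]=\overline{\nabla F}(a^+,a^-)\cdot\operatorname{Div}V. \tag{2}$$
*In particular $|\operatorname{div}F[V]|\le\operatorname{Lip}(F)\,|\operatorname{Div}V|$.*

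Finally, consider the continuity equation with an autonomous field:
$$\partial_tw+\operatorname{div}(wB)=0. \tag{CE}$$
Bounded solutions are always taken weakly* continuous in time. The field $B$ is *nearly incompressible* if, on some open time interval $I$, (CE) has a solution $\rho$ with $0<c\le\rho\le C$. The density $\rho$ may depend on time. Fields in $L^1+L^\infty$ with bounded divergence are nearly incompressible.

**Theorem 4.** *Let $B\in L^1(\mathbb R^2)+L^\infty(\mathbb R^2)$ satisfy* (T); *for instance, let $B\in L^p(\mathbb R^2)$ with $2\le p\le\infty$. Suppose that $B$ is nearly incompressible with density $\rho$ on $I$, and put $Z=\{B=0\}$. The following are equivalent.*

1. *(Locality.) If $v\in L^\infty(\mathbb R^2)$ and $\operatorname{div}(vB)\in L^\infty(\mathbb R^2)$, then $\operatorname{div}(vB)=0$ a.e. on $Z$.*
2. *(Renormalization.) If $u$ is bounded and $\rho u$ solves* (CE) *on an open subinterval of $I$, then so does $\rho\beta(u)$ for every $\beta\in C^1(\mathbb R)$.*
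3. *(Uniqueness.) Bounded solutions of the Cauchy problem for* (CE) *are unique both forward and backward in time.*

*These properties hold if*
$$\liminf_{r\to0}\ r^{-3}\int_{D(x,r)}|B|\,dy=0\qquad\text{for a.e. }x\in Z, \tag{3}$$
*and in particular if $B\ne0$ a.e.*

Here $D(x,r)$ is the open disc. Fields in $BV_{\rm loc}$ satisfy (3) by [AFP, Theorem 3.83 and Proposition 3.73]. So Theorem 4 recovers the uniqueness theorem of [BBG], and replaces its $BV$ hypothesis by a necessary and sufficient condition.

### Method and credits

We decompose every row of $V$ into simple curves and show that almost every two of these curves are disjoint. Moore's triod theorem then allows us to discard a null set of curves so that the remaining ones never branch. They therefore join into one-dimensional leaves, on which Vol'pert's formula applies.

Several ingredients come from earlier work. Moore's theorem was applied to level sets in [ABC13], where the non-locality of the divergence is also studied. Local stream functions were built from families of curves in [BBG]. Reduction to disjoint trajectories is the strategy of [BG] and [BB]. We use Lipschitz truncation [AF] to go below $L^2$, in the spirit of the borderline theory of Jacobians [IS]. The role of two-sided uniqueness for divergence-free fields is discussed in [GKPZ].

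## 2. Preliminaries

A *simple curve* is a Lipschitz map $\gamma:[0,1]\to\mathbb R^2$ which is either injective (an *arc*) or injective except that $\gamma(0)=\gamma(1)$ (a *loop*). We also write $\gamma$ for its image. Spaces of curves carry the uniform topology. The vector measure $[\gamma]$ is defined by
$$\langle[\gamma],X\rangle=\int_0^1X(\gamma)\cdot\gamma'\,dt .$$
Thus $|[\gamma]|=\mathcal H^1\llcorner\gamma$ and $\operatorname{div}[\gamma]=\delta_{\gamma(0)}-\delta_{\gamma(1)}$. We identify integrable functions with absolutely continuous measures.

We use the following planar form of Smirnov's decomposition [S].

**Theorem A** (Bonicatto and Gusev [BoG, Main Theorem]). *Let $Y$ be a finite $\mathbb R^2$-valued measure on $\mathbb R^2$ whose divergence is a finite measure. There is a $\sigma$-finite measure $\eta$ on simple curves such that*
$$Y=\int[\gamma]\,d\eta,\qquad |Y|=\int\mathcal H^1\llcorner\gamma\,d\eta,\qquad|\operatorname{div}Y|=\int|\operatorname{div}[\gamma]|\,d\eta .$$
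*In particular the set of arcs has finite $\eta$-measure.*

In [BoG], almost every $[\gamma]$ equals $[\tilde\gamma]$ for some $\tilde\gamma$ injective on $[0,1)$. To obtain the form above, discard the curves with $[\gamma]=0$ and select $\tilde\gamma$ measurably [K, Theorem 18.1]. If $\tilde\gamma(1)=\tilde\gamma(s)$ with $0<s<1$, split $\tilde\gamma$ at $s$ into an arc and a loop.

A *triod* is a union of three topological arcs which have a common endpoint and are otherwise disjoint.

**Theorem B** (Moore [M]). *Every family of pairwise disjoint triods in the plane is at most countable.*

We also need three elementary lemmas.

**Lemma 5.** *A connected finite union of arcs which contains no triod is an arc or a Jordan curve.*

*Proof.* Add the arcs one at a time, keeping the union connected. Suppose that $K$ is an arc or a Jordan curve and that the arc $c$ meets $K$. The closure of each component of $c\setminus K$ is an arc which meets $K$ exactly in one or both of its own endpoints. As there is no triod, each contact point is an endpoint of $K$, and different components have no common contact point. Hence $K\cup c$ is an arc or a Jordan curve. ∎

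**Lemma 6.** *Let $b\in BV(\mathbb R;\mathbb R^m)$ and $F\in\mathcal F$. For $|Db|$-a.e. $s$, the limits $b(s\pm)$ are not both zero and $b(s+)-b(s-)$ is a multiple of $\frac{dDb}{d|Db|}(s)$. Moreover*
$$D(F\circ b)=\overline{\nabla F}\big(b(\cdot+),b(\cdot-)\big)\cdot Db .$$

*Proof.* The set $\{b(\cdot+)=b(\cdot-)=0\}$ is $|Db|$-null by [AFP, Proposition 3.92], and $b(s+)-b(s-)=Db(\{s\})$. Let $\chi\in C_c^\infty(\mathbb R^m)$ equal $1$ near $0$. Vol'pert's formula [AFP, Theorem 3.96] applies to the $C^1$ functions $F_\varepsilon=(1-\chi(\cdot/\varepsilon))F$. These converge uniformly to $F$. Their gradients are uniformly bounded and converge to $\nabla F$ away from $0$. Conclude by dominated convergence. ∎

**Lemma 7.** *Let $0\le g\in L^1(\mathbb R^2)$ satisfy $\liminf_{t\to\infty}t\int_{\{g>t\}}g=0$. Let $H\in W^{1,1}(\mathbb R^2)\cap C_c(\mathbb R^2)$ with $|\nabla H|\le g$. Then there are Lipschitz functions $\varphi_k$ converging uniformly to $H$ such that*
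$$\int\nabla\varphi_k\cdot Y\,dx\to0$$
*for every vector field $Y$ with $|Y|\le g$ and $\nabla H\cdot Y=0$ a.e.*

*Proof.* Put $\varepsilon(t)=t\int_{\{g>t\}}g$ and $E_t=\{\mathcal Mg>2t\}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. The set $E_t$ is open. The weak type estimate, applied to $g\mathbf 1_{\{g>t\}}$, gives
$$|E_t|\le \frac{C\varepsilon(t)}{t^2},\qquad \int_{E_t}g\le t|E_t|+\frac{\varepsilon(t)}t\le\frac{C\varepsilon(t)}{t}.$$
Since $H$ is continuous, the standard inequality
$$|H(x)-H(y)|\le C|x-y|\,(\mathcal Mg(x)+\mathcal Mg(y))$$
holds for all $x\neq y$. Hence there is a $Ct$-Lipschitz function $\varphi_t$ equal to $H$ outside $E_t$. Then $\nabla\varphi_t=\nabla H$ a.e. outside $E_t$, so
$$\Big|\int\nabla\varphi_t\cdot Y\Big|\le Ct\int_{E_t}g\le C\varepsilon(t).$$
Every point is within distance $d_t=|E_t|^{1/2}\le C\varepsilon(t)^{1/2}/t$ of $\mathbb R^2\setminus E_t$. Therefore
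$$\|\varphi_t-H\|_\infty\le C\varepsilon(t)^{1/2}+\sup_{|x-y|\le d_t}|H(x)-H(y)|.$$
Take $t=t_k\to\infty$ with $\varepsilon(t_k)\to0$. ∎

## 3. The curves do not branch

Theorem 3 is local. Indeed, if $\chi\in C_c^\infty(\Omega)$, then $\chi V$ satisfies its hypotheses on $\mathbb R^2$. If open sets $U_n\Subset\Omega$ increase to $\Omega$, we can patch the maps $a^\pm$ obtained on $U_n$ over the sets $U_n\setminus U_{n-1}$. So, until the end of the proof of Theorem 3, **we assume that $\Omega=\mathbb R^2$ and that $V$ has compact support.** Put $g=\sum_i|V_i|$.

Apply Theorem A to each $V_i$. Let $(\Gamma,\eta)$ be the disjoint union of the $m$ resulting measure spaces. Each $\gamma\in\Gamma$ thus has a *type* $i(\gamma)\in\{1,\dots,m\}$, and
$$V=\int e_{i(\gamma)}\otimes[\gamma]\,d\eta,\qquad g=\int\mathcal H^1\llcorner\gamma\,d\eta .$$

The first two identities of Theorem A imply that $[\gamma]=\frac{V_i}{|V_i|}\mathcal H^1\llcorner\gamma$ for a.e. $\gamma$ of type $i$. Consequently, if $G$ is a Borel set of curves of type $i$, and $c(\gamma)$ is a subcurve of $\gamma$ chosen in a Borel way, then
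$$\int_G[c(\gamma)]\,d\eta=\theta V_i,\qquad\int_G\mathcal H^1\llcorner c(\gamma)\,d\eta=\theta|V_i| \tag{4}$$
for some Borel function $0\le\theta\le1$.

**Proposition 8.** *For $\eta\otimes\eta$-a.e. pair $(\gamma,\gamma_0)$ we have $\gamma\cap\gamma_0=\emptyset$.*

*Proof.* By $\sigma$-finiteness it suffices to prove this for the restriction of $\eta$ to a set of finite measure. So assume that $\eta$ is finite. Property (4) and the inequality $\int\mathcal H^1\llcorner\gamma\,d\eta\le g$ remain valid.

**Step 1: $\eta\{\gamma:x\in\gamma\}=0$ for every point $x$.**

If $x\in\gamma$, then $\mathcal H^1(\gamma\cap D(x,r))\ge r$ for all small $r$. Choose $t_k\to\infty$ with $\varepsilon_k=t_k\int_{\{g>t_k\}}g\to0$. Fix $\delta>0$ and put $r_k=\delta/t_k$. By Fatou's lemma,
$$\eta\{\gamma: x\in\gamma\}\le\liminf_k\frac1{r_k}\int_{D(x,r_k)}g\le\liminf_k\Big(\pi\delta+\frac{\varepsilon_k}\delta\Big)=\pi\delta .$$
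Let $\delta\to0$.

**Step 2: continuous local stream functions.**

Let $Q$ be an open disc with rational centre and radius, let $\tau\in(0,1)\cap\mathbb Q$, and let $i\le m$. Denote by $G=G(Q,\tau,i)$ the set of curves of type $i$ such that $\gamma(\tau)\in Q$ and $\gamma(0),\gamma(1)\notin\overline Q$.

For $\gamma\in G$, let $(\alpha,\alpha')$ be the component of $\gamma^{-1}(Q)$ containing $\tau$, and put $c(\gamma)=\gamma|_{[\alpha,\alpha']}$. This arc has distinct endpoints on $\partial Q$ and otherwise lies in $Q$. Close it to a Jordan curve by the counterclockwise arc of $\partial Q$ from $\gamma(\alpha')$ to $\gamma(\alpha)$. Let $n_\gamma(x)\in\{0,\pm1\}$ be the winding number of this Jordan curve about $x$, taken to be $0$ on the curve. Green's formula gives $\nabla^\perp n_\gamma=-[c(\gamma)]$ in $Q$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Define
$$H(x)=\int_Gn_\gamma(x)\,d\eta(\gamma),\qquad x\in Q .$$
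For each $x\in Q$, Step 1 shows that $n_\gamma$ is constant near $x$ for a.e. $\gamma$. So $H$ is continuous, by dominated convergence. By (4), $\nabla^\perp H=-\theta V_i$ in $Q$. Since the rows of $V$ are parallel, we obtain $H\in W^{1,1}(Q)$ and, in $Q$,
$$|\nabla H|=\int_G\mathcal H^1\llcorner c(\gamma)\,d\eta\le g,\qquad\nabla H\cdot V_j=0\ \text{ a.e. for every }j. \tag{5}$$

**Step 3: for a.e. $\gamma\in\Gamma$, the function $H\circ\gamma$ is locally constant on $\gamma^{-1}(Q)$.**

Fix a type $j$, rationals $0\le s<s'\le1$, and a disc $Q'\Subset Q$. Let $G'$ be any Borel set of curves of type $j$ with $\gamma([s,s'])\subset Q'$. Put
$$Y=\int_{G'}[\gamma|_{[s,s']}]\,d\eta .$$
Then $Y$ vanishes outside $Q'$. By (4) and (5), $|Y|\le g$ and $\nabla H\cdot Y=0$ a.e. For smooth $\varphi$,
$$\int_{G'}\big(\varphi(\gamma(s'))-\varphi(\gamma(s))\big)\,d\eta=\int\nabla\varphi\cdot Y\,dx .$$
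Since $Y\in L^1$ and $\eta$ is finite, this extends to Lipschitz $\varphi$ by mollification.

Take $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q'$. Apply Lemma 7 to $\chi H$, with majorant $g+C\mathbf 1_Q$, and insert $\varphi=\varphi_k$ above. In the limit,
$$\int_{G'}\big(H(\gamma(s'))-H(\gamma(s))\big)\,d\eta=0 .$$
As $G'$ is arbitrary, $H(\gamma(s'))=H(\gamma(s))$ for a.e. $\gamma$ with $\gamma([s,s'])\subset Q'$. Countably many choices of $s,s',Q'$, together with the continuity of $H$, prove the claim.

**Step 4: conclusion.**

Discard a null set of curves so that Step 3 holds for every remaining curve and every triple $(Q,\tau,i)$. Fix a remaining curve $\gamma_0$ and a triple. The set $N=H(\gamma_0\cap Q)$ is at most countable. Hence $\nabla H=0$ a.e. on $H^{-1}(N)$, and (5) gives
$$\int_G\mathcal H^1\big(c(\gamma)\cap H^{-1}(N)\big)\,d\eta=0 .$$
If $c(\gamma)\cap Q$ meets $\gamma_0$, then $H$ is constant on $c(\gamma)\cap Q$ with value in $N$, and the integrand is positive. So this happens only for a null set of $\gamma\in G$.

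Every point of $\gamma((0,1))$ differs from $\gamma(0)$ and $\gamma(1)$. It therefore belongs to $c(\gamma)\cap Q$ for some triple with $\gamma\in G(Q,\tau,i)$. It follows that $\gamma((0,1))\cap\gamma_0=\emptyset$ for a.e. pair. By symmetry, $\gamma\cap\gamma_0((0,1))=\emptyset$ for a.e. pair. Finally, by Step 1, a.e. $\gamma$ avoids $\gamma_0(0)$ and $\gamma_0(1)$. ∎

Proposition 8 says nothing about exceptional pairs, and these matter: they are the pairs lying on a common trajectory. The next statement has no exceptions.

**Proposition 9.** *There is a Borel set $\Gamma_0\subset\Gamma$ of full measure such that no finite union of curves from $\Gamma_0$ contains a triod.*

*Proof.* Let $\Gamma_1$ be the Borel set of curves $\gamma_0$ such that $\eta\{\gamma:\gamma\cap\gamma_0\ne\emptyset\}=0$. It has full measure by Proposition 8.

Consider all triods contained in finite unions of curves from $\Gamma_1$, and choose a maximal pairwise disjoint family of them. By Theorem B this family is at most countable. So it is covered by countably many curves $\gamma_n\in\Gamma_1$.

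Let $\Gamma_0$ consist of the curves in $\Gamma_1$ which meet none of the $\gamma_n$. This set has full measure. A triod in a finite union of curves from $\Gamma_0$ would be disjoint from all the chosen triods, contrary to maximality. ∎

## 4. Leaves in a disc

For a Borel set $G\subset\Gamma_0$ put
$$V^G=\int_Ge_{i(\gamma)}\otimes[\gamma]\,d\eta .$$
By (4), $V^G=a^G\otimes\xi$ with $a^G\in L^1(\mathbb R^2;\mathbb R^m)$. Moreover
$$\operatorname{Div}V^G=\int_{G\cap\{\text{arcs}\}}e_{i(\gamma)}\,(\delta_{\gamma(0)}-\delta_{\gamma(1)})\,d\eta. \tag{6}$$

Call a disc $Q=D(z,r)$ *good* if $\int\#(\gamma\cap\partial Q)\,d\eta<\infty$ and a.e. $\gamma$ has the following property:

> $(*)$ The set $\gamma^{-1}(\partial Q)$ is a finite subset of $(0,1)$, and at each of its points $\gamma$ passes from one side of $\partial Q$ to the other.

For each $z$, almost every radius gives a good disc. Indeed,
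$$\int_0^\infty\#(\gamma\cap\partial D(z,r))\,dr\le\mathcal H^1(\gamma),$$
and the right side is $\eta$-integrable. Also, the local extreme values of $t\mapsto|\gamma(t)-z|$ are among its countably many maxima and minima over rational intervals. Fubini's theorem gives the claim.

To avoid questions about the measurability of traces, we express (2) as a closed pointwise condition. Fix a sequence $(F_k)$ which is dense in $\mathcal F$ for the norm $\operatorname{Lip}(F)=\max_{S^{m-1}}|\nabla F|$. The set
$$P=\{(a^+,a^-,\omega)\in\mathcal C\times\mathcal C\times S^{m-1}:\ |a^+|+|a^-|=1,\ a^+-a^-\in\mathbb R\omega\}$$
is compact. The map
$$\Phi:P\to S^{m-1}\times\mathbb R^{\mathbb N},\qquad\Phi(a^+,a^-,\omega)=\Big(\omega,\big(\overline{\nabla F_k}(a^+,a^-)\cdot\omega\big)_k\Big),$$
is continuous by dominated convergence. So $\Phi(P)$ is compact.

**Proposition 10.** *Let $Q$ be a good disc and let $G\subset\Gamma_0$ be Borel. There are Borel sets $A\subset\overline Q$ and $G'\subset G$ such that, with $W=\mathbf 1_AV^G$, the following hold.*

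(a) *$V^G=W+V^{G'}$ in $Q$. The curves of $G'$ lie in $Q\setminus A$. For a.e. $\gamma\in G$ not contained in $Q$, we have $\gamma\cap Q\subset A$.*

(b) *$\operatorname{Div}W$ is a finite measure, and $|\operatorname{div}F[W]|\le\operatorname{Lip}(F)|\operatorname{Div}W|$ for every $F\in\mathcal F$.*

(c) *Suppose that $G=\Gamma_0$. Let $\omega$ and $h_k$ be the densities of $\operatorname{Div}W$ and $\operatorname{div}F_k[W]$ with respect to $|\operatorname{Div}W|$. Then*
$$(\omega,(h_k)_k)\in\Phi(P)\qquad|\operatorname{Div}W|\text{-a.e.},\tag{7}$$
$$h_k=\nabla F_k(a)\cdot\omega\qquad|\operatorname{Div}W|^{\rm ac}\text{-a.e. on }\{W\ne0\}, \tag{8}$$
*where "ac" denotes the absolutely continuous part.*

*Proof.* **Step 1: pieces.**

Remove a null set from $G$ so that all its curves satisfy $(*)$. A *piece* is the restriction of some $\gamma\in G$ to a component of $\gamma^{-1}(\overline Q)$, reparametrized affinely on $[0,1]$. It inherits the type of $\gamma$. A piece is either a whole curve contained in $Q$, or an arc with at least one endpoint on $\partial Q$.

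The times at which $\gamma$ meets $\partial Q$ are Borel functions of $\gamma$. By Lusin's theorem we may remove another null set, so that $G$ is a countable union of compact sets, on each of which the number of pieces is constant and the pieces depend continuously on $\gamma$. The set of all pieces is then $\sigma$-compact. Give it the measure
$$\kappa=\int_G\ \sum_{c\text{ piece of }\gamma}\delta_c\ d\eta(\gamma).$$

On the union of the pieces, write $x\sim y$ if $x$ and $y$ lie in a connected finite union of pieces. The relation "$x$ and $y$ lie on one piece" is a $\sigma$-compact subset of $\mathbb R^2\times\mathbb R^2$. So are its iterated compositions, and hence so is the equivalence relation $\sim$.

Call an equivalence class which meets $\partial Q$ a *leaf*. The union $A$ of all leaves is $\sigma$-compact. A piece which is not contained in $A$ is disjoint from $A$, and is a whole curve contained in $Q$. Let $G'$ be the set of these curves. Then (a) holds, and
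$$W=\int_{\{c\subset A\}}e_{i(c)}\otimes[c]\,d\kappa .$$

**Step 2: the shape of the leaves.**

Let $K$ be a connected finite union of pieces, and let $p\in K\cap\partial Q$. By Proposition 9 and Lemma 5, $K$ is an arc or a Jordan curve. By $(*)$, some curve of $\Gamma_0$ contains an arc which has endpoint $p$ and otherwise lies outside $\overline Q$. The union of that arc with $K$ contains no triod. Hence *$K$ is an arc and $p$ is one of its endpoints.*

This has three consequences.

First, each leaf contains at most two points of $\partial Q$. For $x\in A$, let $\ell(x)$ be the point of $\partial Q$ in the leaf of $x$ which has the least polar angle in $[0,2\pi)$ about the centre of $Q$. The set where this angle is at most $\alpha$ is the $\sim$-saturation of a compact arc of $\partial Q$, and so is $\sigma$-compact. Thus $\ell$ is Borel. Its nonempty fibres are the leaves.

Second, let $p\in\ell(A)$. Any two connected finite unions of pieces containing $p$ are nested, because their union is an arc with endpoint $p$. So their arclength parametrizations starting at $p$ are compatible. They define an injective unit-speed curve
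$$\zeta_p:J_p\to\overline Q$$
with image $\ell^{-1}(p)$, where $J_p$ is an interval of the form $[0,l]$ or $[0,l)$, possibly with $l=\infty$. Each piece in this leaf is the image of a compact subinterval of $J_p$.

Third, no piece in $A$ is a loop. Hence
$$\kappa\{c\subset A\}\le\eta\{\text{arcs}\}+\int\#(\gamma\cap\partial Q)\,d\eta<\infty .$$

**Step 3: disintegration.**

Disintegrate $\kappa\llcorner\{c\subset A\}=\int\kappa_p\,d\nu(p)$ with respect to the map $c\mapsto\ell(c(0))$. Here $\nu$ is finite, and $\kappa_p$ is a probability measure on the pieces contained in $\ell^{-1}(p)$. For such a piece put $s_j(c)=\zeta_p^{-1}(c(j))$ for $j=0,1$. Define
$$b_p=\int e_{i(c)}\big(\mathbf 1_{[s_0(c),\infty)}-\mathbf 1_{[s_1(c),\infty)}\big)\,d\kappa_p(c).$$
The lengths of the pieces are $\kappa$-integrable, so $b_p\in BV(\mathbb R;\mathbb R^m)$ for $\nu$-a.e. $p$. The function $b_p$ vanishes outside $J_p$. The measure $Db_p$ is concentrated on $J_p$ and has mass at most $2$. Put
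$$T_p=\int e_{i(c)}\otimes[c]\,d\kappa_p=(\zeta_p)_\#(b_p\otimes\zeta_p'\,ds),\qquad M_p=\operatorname{Div}T_p=(\zeta_p)_\#Db_p .$$
Then $W=\int T_p\,d\nu$ and $\operatorname{Div}W=\int M_p\,d\nu$. In particular $\operatorname{Div}W$ is a finite measure.

We use the following fact. Suppose that $\sigma=\int\sigma_p\,d\nu$, where the vector measures $\sigma_p$ are concentrated on $\ell^{-1}(p)$ and have $\nu$-integrable masses. Then $\sigma$ determines $\sigma_p$ for a.e. $p$, because $\sigma\llcorner\ell^{-1}(E)=\int_E\sigma_p\,d\nu$ for every Borel set $E$. Disintegrating $|\sigma|$ and using this uniqueness, we get
$$|\sigma|=\int|\sigma_p|\,d\nu,\qquad\sigma_p=\frac{d\sigma}{d|\sigma|}\,|\sigma_p|\quad\text{for a.e. }p. \tag{9}$$

Apply (9) to $W$. For a.e. $p$, and for a.e. $s$ with $b_p(s)\ne0$,
$$\frac{b_p(s)}{|b_p(s)|}\otimes\zeta_p'(s)=\frac W{|W|}(\zeta_p(s)). \tag{10}$$
By homogeneity, it follows that
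$$F[W]=\int F\Big[\frac W{|W|}\Big]\,|T_p|\,d\nu=\int(\zeta_p)_\#\big(F(b_p)\,\zeta_p'\,ds\big)\,d\nu .$$
By Lemma 6, $|D(F\circ b_p)|\le\operatorname{Lip}(F)|Db_p|$. In particular $D(F\circ b_p)$ is concentrated on $J_p$. Extend $\zeta_p$ to a Lipschitz map on $\mathbb R$ and integrate by parts in $s$. This gives
$$\operatorname{div}F[W]=\int N^F_p\,d\nu,\qquad N^F_p:=\operatorname{div}\Big(F\Big[\frac W{|W|}\Big]|T_p|\Big)=(\zeta_p)_\#D(F\circ b_p).$$
The first expression for $N_p^F$ shows that it is measurable in $p$. The second, with the injectivity of $\zeta_p$ on $J_p$, shows that $|N_p^F|\le\operatorname{Lip}(F)|M_p|$. By (9), $\int|M_p|\,d\nu=|\operatorname{Div}W|$. This proves (b).

**Step 4: proof of (c).**

Now $W=\mathbf 1_AV$. By (9) and uniqueness, for a.e. $p$,
$$M_p=\omega|M_p|,\qquad N_p^{F_k}=h_k|M_p|\quad\text{for all }k.$$
By (10), $b_p$ takes values in $\mathcal C$ a.e., and therefore all its one-sided limits lie in $\mathcal C$. By Lemma 6, for $|M_p|$-a.e. $x=\zeta_p(s)$ the limits $b_p(s\pm)$ are not both zero, their difference lies in $\mathbb R\omega(x)$, and
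$$h_k(x)=\overline{\nabla F_k}\big(b_p(s+),b_p(s-)\big)\cdot\omega(x)\quad\text{for all }k. \tag{11}$$
Dividing both limits by $|b_p(s+)|+|b_p(s-)|$ does not change the right side. So the Borel condition (7) holds $|M_p|$-a.e. for a.e. $p$, and hence $|\operatorname{Div}W|$-a.e.

For (8), write the measure $|\operatorname{Div}W|^{\rm ac}\llcorner\{W\neq0\}$ both as $\mathbf 1_S|\operatorname{Div}W|$ and as $q|W|$, with a Borel set $S$ and a Borel function $q\ge0$. By uniqueness, $\mathbf 1_S|M_p|=q|T_p|$ for a.e. $p$. For $|T_p|$-a.e. $x=\zeta_p(s)$, the function $b_p$ is continuous at $s$, and by (10) the vector $b_p(s)$ is a nonzero multiple of $a(x)$. Since $\nabla F_k(ta)=\nabla F_k(a)$ for $t\ne0$, (11) yields (8). ∎

## 5. Proofs of the chain rules

### Proof of Theorem 3

**Step 1: the inequality.** We show that, for every Borel set $G\subset\Gamma_0$ and every $F\in\mathcal F$,
$$|\operatorname{div}F[V^G]|\le\operatorname{Lip}(F)\,|\operatorname{Div}V^G|. \tag{12}$$

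Let $G_\delta=\{\gamma\in G:\operatorname{diam}\gamma>\delta\}$. Apply Proposition 10 to $G_\delta$ and to a good disc $Q$ of diameter less than $\delta$. Then $G'=\emptyset$, so $V^{G_\delta}=W$ in $Q$. Thus (12) holds for $G_\delta$ in $Q$. Such discs cover the plane, so it holds for $G_\delta$ on $\mathbb R^2$.

As $\delta\to0$, we have $V^{G_\delta}\to V^G$ in $L^1$. All these fields have the same direction $\xi$, so $F[V^{G_\delta}]\to F[V^G]$ in $L^1$. By (6) and $\eta\{\text{arcs}\}<\infty$, we also have $\operatorname{Div}V^{G_\delta}\to\operatorname{Div}V^G$ in total variation. Hence
$$|\langle\operatorname{div}F[V^G],\varphi\rangle|\le\operatorname{Lip}(F)\int|\varphi|\,d|\operatorname{Div}V^G|$$
for every test function $\varphi$. This is (12).

In particular $\operatorname{div}F_k[V]=h_k|\operatorname{Div}V|$ for some Borel functions $h_k$.

**Step 2: the pointwise condition.** Choose good discs $Q_n$ which form a countable base of the topology. Apply Proposition 10 to $\Gamma_0$ and $Q_n$, obtaining $A_n$, $G_n'$ and $W_n$.

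The field $W_n$ vanishes outside $A_n$, and $V^{G_n'}$ vanishes a.e. on $A_n$. So
$$F[V]=F[W_n]+F[V^{G'_n}]\quad\text{a.e. in }Q_n .$$
By (6), $|\operatorname{Div}V^{G'_n}|(A_n)=0$. By (12), also $|\operatorname{div}F[V^{G'_n}]|(A_n)=0$. Therefore, as measures restricted to $A_n\cap Q_n$,
$$V=W_n,\qquad\operatorname{Div}V=\operatorname{Div}W_n,\qquad\operatorname{div}F[V]=\operatorname{div}F[W_n].$$
So (7) and (8), with $V$ in place of $W$, hold on $\bigcup_n(A_n\cap Q_n)$.

This union contains almost every curve, including its endpoints. Indeed, given $x\in\gamma$, choose $Q_n\ni x$ with $\operatorname{diam}Q_n<\operatorname{diam}\gamma$, and use Proposition 10(a). By (6), the union carries $|\operatorname{Div}V|$. Thus (7) and (8) hold for $V$ on all of $\mathbb R^2$.

**Step 3: selection.** The continuous surjection $\Phi:P\to\Phi(P)$ between compact metric spaces has a Borel right inverse. Compose it with $x\mapsto(\omega(x),(h_k(x))_k)$. This gives Borel maps $a^\pm$ for which (2) holds for every $F_k$. On the exceptional $|\operatorname{Div}V|$-null set, let $a^+=a^-$ be any fixed element of $\mathcal C$ of norm $1/2$.

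Let $N$ be a Lebesgue-null Borel set carrying the singular part of $|\operatorname{Div}V|$. By (8), we may redefine $a^+=a^-=a/(2|a|)$ on $\{V\neq0\}\setminus N$ without affecting (2). Both sides of (2), as distributions, are continuous in $F$ for the norm $\operatorname{Lip}(F)$. So (2) holds for all $F\in\mathcal F$. ∎

### Proof of Theorem 1

Put $R=\|u\|_\infty$. Apply Theorem 3 with
$$V_1=B,\qquad V_2=uB,\qquad a=|B|(1,u),\qquad\mathcal C=\{(r,v):|v|\le R|r|\},$$
and $\xi=B/|B|$ where $B\ne0$. Write $a^\pm=(r^\pm,v^\pm)$. The numbers $r^\pm$ are not both zero. Put $u^\pm=v^\pm/r^\pm$ where $r^\pm\ne0$, and $u^\pm=u^\mp$ where $r^\pm=0$. Then $a^\pm=r^\pm(1,u^\pm)$ and $|u^\pm|\le R$. Also $u^\pm=u$ a.e. on $\{B\neq0\}$.

Changing $\beta$ outside a neighbourhood of $[-R,R]$, we may assume that it has compact support. Define $F(r,v)=r\beta(v/r)$ for $r\ne0$ and $F(0,v)=0$. Then $F\in\mathcal F$ and $F[V]=\beta(u)B$. Since $\operatorname{Div}V=(\lambda,\mu)$, it remains to check that
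$$\overline{\nabla F}(a^+,a^-)\cdot\omega=(f_0,f_1)\cdot\omega ,$$
where $f_j=f_j(u^+,u^-)$.

If $u^+=u^-$, then $a^\pm$ lie on the line $\mathbb R(1,u^+)$. On this line, away from $0$, we have $\nabla F=(f_0,f_1)$.

If $u^+\neq u^-$, then $a^+\ne a^-$, so $\omega=c(a^+-a^-)$ for some $c\in\mathbb R$. The identities $f_0+f_1u^\pm=\beta(u^\pm)$ give $F(a^\pm)=(f_0,f_1)\cdot a^\pm$. Hence
$$\overline{\nabla F}(a^+,a^-)\cdot\omega=c\big(F(a^+)-F(a^-)\big)=(f_0,f_1)\cdot\omega .\qquad∎$$

### Proof of Proposition 2

The counterexample uses a point singularity, as does Nelson's example discussed in [GK]. Let $\vartheta$ be the polar angle. For bounded $h$, integration in polar coordinates gives
$$\operatorname{div}\Big(h(\vartheta)\frac x{|x|^2}\Big)=\Big(\int_0^{2\pi}h\,d\vartheta\Big)\delta_0 .$$
Take $B=\varepsilon\cos(2\vartheta)\,x/|x|^2$ and $u=\cos\vartheta$, with $0<\varepsilon\le1$. Then
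$$\operatorname{div}B=\operatorname{div}(uB)=0,\qquad\operatorname{div}(u^2B)=\frac{\pi\varepsilon}2\,\delta_0,$$
so (1) fails.

Since $|B|\le\varepsilon/|x|$, we have $B\in L^{2,\infty}$ and $t\int_{\{|B|>t\}}|B|\le2\pi\varepsilon^2$ for all $t$. Also
$$\int_{D(0,1)}\Psi(|B|)\,dx\le2\pi\int_1^\infty\Psi(t)\,t^{-3}\,dt .$$
This proves all the negative assertions.

For the positive ones we verify (T). If $B\in L^{2,q}(K)$ with $q<\infty$, then $|K\cap\{|B|>t\}|=o(t^{-2})$. The layer-cake formula gives $\int_{K\cap\{|B|>t\}}|B|=o(1/t)$.

Now suppose that (T) fails on $K$. Let $\sigma$ be the image of the measure $|B|\mathbf 1_K\,dx$ under the map $|B|$. There are $c,t_0>0$ such that
$$\sigma((t,\infty))\ge \frac ct=c\int_t^\infty s^{-2}ds\qquad\text{for }t\ge t_0 .$$
Since $\Psi(t)/t$ is nondecreasing, the layer-cake formula gives
$$\int_K\Psi(|B|)\,dx\ge\int\frac{\Psi(t)}t\,d\sigma(t)\ge c\int_{t_0}^\infty\frac{\Psi(t)}{t^3}\,dt .$$
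So, if the last integral diverges, $\Psi(|B|)\in L^1_{\rm loc}$ implies (T). ∎

## 6. Proof of Theorem 4

**Locality implies renormalization.** Let $w=\rho u$ solve (CE). Let $\rho_\varepsilon$ and $w_\varepsilon$ be the mollifications in time only, and put $u_\varepsilon=w_\varepsilon/\rho_\varepsilon$. Then $|u_\varepsilon|\le\|u\|_\infty$. Since $B$ is autonomous, for each fixed admissible $t$,
$$\operatorname{div}(\rho_\varepsilon B)=-\partial_t\rho_\varepsilon\in L^\infty,\qquad\operatorname{div}(u_\varepsilon\rho_\varepsilon B)=-\partial_tw_\varepsilon\in L^\infty .$$
By locality, both right sides vanish a.e. on $Z$.

Apply Theorem 1 to the field $\rho_\varepsilon(t)B$ and the function $u_\varepsilon(t)$. Outside $Z$, both functions $u^\pm$ equal $u_\varepsilon(t)$ a.e. Therefore
$$\operatorname{div}\big(\rho_\varepsilon\beta(u_\varepsilon)B\big)=-\big(\beta(u_\varepsilon)-u_\varepsilon\beta'(u_\varepsilon)\big)\partial_t\rho_\varepsilon-\beta'(u_\varepsilon)\,\partial_tw_\varepsilon=-\partial_t\big(\rho_\varepsilon\beta(u_\varepsilon)\big).$$
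Let $\varepsilon\to0$ and use dominated convergence. This argument works on any open set $\Omega$.

**Renormalization implies uniqueness.** Let $w$ be a bounded solution on $[s,s+\tau]$ with $w(s)=0$. By translating in time and iterating, we may assume that $[s,s+\tau]\subset I$. Extend $w$ by $0$ for $t<s$. By renormalization, $q=w^2/\rho$ is a bounded nonnegative solution which vanishes for $t<s$.

Write $B=B_1+B_2$ with $B_1\in L^1$ and $|B_2|\le L$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $R$ put
$$\varphi(t,x)=\chi\Big(\frac{|x|+L(t-s)}R\Big).$$
Then $\partial_t\varphi+B_2\cdot\nabla\varphi\le0$. Testing the equation for $q$ gives, for a.e. $t\in(s,s+\tau)$,
$$\int q(t)\,\varphi(t)\,dx\le \frac{C\tau\|q\|_\infty\|B_1\|_1}{R}.$$
Letting $R\to\infty$ gives $q=0$, and so $w=0$. Backward uniqueness is proved in the same way.

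**Uniqueness implies locality.** We may assume that $I$ is bounded and contains $0$.

We first recall the standard existence argument. Let $s\in I$ and $w_0\in L^\infty$. With a spatial mollifier $k_\varepsilon$, put
$$\rho^\varepsilon=\rho*k_\varepsilon,\qquad B^\varepsilon=\frac{(\rho B)*k_\varepsilon}{\rho^\varepsilon}.$$
For fixed $\varepsilon$, the field $B^\varepsilon$ is bounded and Lipschitz in $x$, uniformly in $t$, and $\rho^\varepsilon$ solves its continuity equation. Also $B^\varepsilon\to B$ in $L^1_{\rm loc}$.

Let $u^\varepsilon$ be constant along the flow of $B^\varepsilon$, with $u^\varepsilon(s)=w_0/\rho(s)$. The functions $\rho^\varepsilon u^\varepsilon$ are uniformly bounded and solve the continuity equation for $B^\varepsilon$. Any weak* limit is a bounded solution of (CE) on $I$ with value $w_0$ at time $s$. It is nonnegative if $w_0\ge0$.

By uniqueness, a bounded solution on $I$ which is nonnegative at one time is therefore nonnegative at all times.

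Let $w\ge0$ be a bounded solution and let $s\in I$. The time-independent function $\mathbf 1_Zw(s)$ solves (CE), and $w-\mathbf 1_Zw(s)$ is nonnegative at time $s$. So $w(t)\ge w(s)$ a.e. on $Z$ for all $t\in I$. Exchanging $s$ and $t$ gives equality. Adding a multiple of $\rho$ to a signed solution, we conclude that *every bounded solution on $I$ is independent of time on $Z$.*

Now let $v$ and $f=\operatorname{div}(vB)$ be bounded. Let $w$ be the solution with $w(0)=f$, and put $z(t)=\int_0^tw(\tau)\,d\tau$. Integrating (CE) in time gives
$$\partial_tz+\operatorname{div}(zB)=f .$$
So $v-z$ is a bounded solution of (CE). On $Z$ it equals $v-tf$, and it must be independent of $t$ there. Hence $f=0$ a.e. on $Z$.

**Condition (3) implies locality.** Let $v$ and $f=\operatorname{div}(vB)$ be bounded. Let $x\in Z$ be a Lebesgue point of $f$ at which (3) holds. Then
$$|f(x)|=\lim_{r\to0}|f*k_r(x)|\le C\|v\|_\infty\liminf_{r\to0}\ r^{-3}\int_{D(x,r)}|B|\,dy=0 .\qquad∎$$
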